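\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\hdim}{\operatorname{dim}}
\newcommand{\xdim}{\operatorname{xdim}}
\newcommand{\VC}{\operatorname{VCdim}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}

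\title{Incremental-Polynomial Minimal-Transversal Enumeration\\
       for Ideal Hypergraphs and for Bounded Exchange Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the minimal transversals of every ideal hypergraph can be
enumerated in incremental-polynomial time. Equivalently, this holds for the
vertices of every integral polyhedron $\{x\geq0:Ax\geq\mathbf 1\}$ with a
$0/1$ matrix $A$. The result follows from a general tractability theorem. We
introduce the \emph{exchange dimension} $d$ of a hypergraph, a variant of the
VC-dimension that counts only the patterns produced by single-vertex exchanges
around one set. Given a hypergraph and some of its minimal transversals, of
total size $N$, we find a new minimal transversal, or certify that there is
none, in time $N^{10d+O(1)}$. By a recent lower bound of Mary, the exponent is
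optimal up to a constant factor under ETH. The exchange dimension is invariant
under dualization and is bounded whenever the VC-dimension is. We show that it
is at most $9$ for ideal hypergraphs, and $O(k^2)$ whenever the vertices of the
covering polyhedron have denominators at most $k$. These classes have unbounded
VC-dimension on both the primal and the dual side.
\end{abstract}

\section{Introduction}

Listing the minimal transversals of a hypergraph is the same task as converting
a monotone CNF into an equivalent irredundant DNF. The worst-case complexity of
this task is now understood. Fredman and Khachiyan \cite{FK96} solved it in
quasipolynomial time. Kobayashi, Kurita, and Wasa \cite{KKW26} proved that,
under the Exponential Time Hypothesis (ETH), the time
$N^{o(\sqrt{\log N/\log\log N})}$ is impossible, where $N$ is the combined size
of input and output. Elbassioni, Gajjala, and Ray \cite{EGR26} then gave a
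matching algorithm. What remains is to understand which hypergraphs admit a
polynomial algorithm, and why.

Incremental-polynomial algorithms are known for bounded dimension \cite{EG95},
for bounded hyperedge intersections \cite{KBEG07}, and for many other classes,
see \cite{EMG08}. Mary \cite{Mar26a} unified a large part of these results by
proving that bounded VC-dimension suffices. In \cite{Mar26b}, Mary adapted the
reduction of \cite{KKW26} to show that the exponent of any such algorithm must
grow linearly with the dimension, and hence with the VC-dimension.

A central class of combinatorial optimization is out of reach of these results.
A hypergraph is \emph{ideal} if the linear relaxation of its hitting set problem
has only integral vertices \cite{Leh79,Cor01}. Examples are the hypergraphs of
$s$--$t$ paths, arborescences, $T$-joins and dijoins, their duals, and all
balanced hypergraphs. For an ideal hypergraph, enumerating minimal transversals
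means enumerating the vertices of an unbounded polyhedron with $0/1$ vertices.
Vertex enumeration has polynomial delay for $0/1$ \emph{polytopes} \cite{BL98},
but is NP-hard for general $0/1$ \emph{polyhedra} \cite{KBBEG08,BEGT11}.
Elbassioni and Makino \cite{EM20} obtained an incremental-polynomial algorithm
for totally unimodular hypergraphs by means of Seymour's decomposition theorem.
Balanced hypergraphs have VC-dimension at most two and are covered by
\cite{Mar26a}. For ideal hypergraphs in general no decomposition theorem is
available, and the VC-dimension is unbounded. To our knowledge, only the general
quasipolynomial bound was known for them.

We prove two results.

\begin{enumerate}
\item We define the \emph{exchange dimension} $\xdim(\cH)$ of a hypergraph
$\cH$. If $\xdim(\cH)\leq d$, then a new minimal transversal can be found, or
shown not to exist, in time $N^{10d+O(1)}$
(Theorem~\ref{thm:gap} and Corollary~\ref{cor:enum}). Under ETH the exponent
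cannot be made $o(d)$ (Corollary~\ref{cor:optimal}). The exchange dimension is
bounded if $\cH$ or its dual has bounded VC-dimension, and it is at most one for
regular hypergraphs, so a single algorithm now handles all these classes.

\item If the vertices of the covering polyhedron of $\cH$ have denominators at
most $k$, then $\xdim(\cH)\leq2k^2+5k+2$ (Theorem~\ref{thm:fractional}).
Consequently, minimal transversals can be enumerated in incremental-polynomial
time for \emph{all ideal hypergraphs}, for all half-integral hypergraphs, and
more generally for every fixed $k$ (Corollary~\ref{cor:ideal}). The algorithm
also works when the hypergraph is accessible only through an oracle, in which
case it lists the hyperedges and the minimal transversals together.
\end{enumerate}

The first result can be read as a converse to the lower bounds of
\cite{KKW26,Mar26b}. It exhibits one explicit configuration that must occur,
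with unbounded order, in every class of hypergraphs that has no
output-polynomial algorithm. The second result shows that linear programming
duality forbids this configuration.

The algorithm fixes the vertices one at a time. It predicts the value of each
vertex and records the positions where the prediction is overruled. We show that
bounded exchange dimension lets us restrict the search to partial assignments in
which these positions are \emph{fractionally covered} by known hyperedges and
transversals. A counting argument, valid for all hypergraphs, shows that there
are only polynomially many such partial assignments.

\section{Preliminaries and conventions}

All hypergraphs have vertex set $V=\{1,\dots,n\}$ and are identified with their
families of hyperedges. Logarithms are binary. The family of minimal
transversals of $\cH$ is $\Tr(\cH)$. Input hypergraphs are assumed to be
Sperner, so that $\Tr(\Tr(\cH))=\cH$ \cite{Ber89}. We write $\hdim(\cH)$ for the
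largest size of a hyperedge. A set $J$ is \emph{shattered} by a family if every
subset of $J$ is the intersection of $J$ with a member of the family, and
$\VC(\cH)$ is the largest size of a set shattered by $\cH$.

\subsection{Enumeration problems and gaps}

An enumeration algorithm is \emph{incremental-polynomial} if, after $i$ outputs,
it produces a new solution or stops within a time polynomial in $i$ and in the
input size. It is then also output-polynomial \cite{JYP88}. In the
\emph{new-transversal problem} we are given $\cH$ and
$\cS\subseteq\Tr(\cH)$, and we must return a member of $\Tr(\cH)\setminus\cS$ or
report that $\cS=\Tr(\cH)$.

We work with a symmetric version of this problem. A pair $(\cH,\cS)$ of
hypergraphs is \emph{cross-intersecting} if every $e\in\cH$ meets every
$S\in\cS$. Its size is
\[
  N=n+|\cH|+|\cS|+2.
\]
A \emph{gap} of $(\cH,\cS)$ is a set $X\subseteq V$ that meets every member of
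$\cH$ and contains no member of $\cS$. Observe that $X$ is a gap of $(\cH,\cS)$
if and only if $V\setminus X$ is a gap of $(\cS,\cH)$. If
$\cS\subseteq\Tr(\cH)$, then a gap exists exactly when $\cS\neq\Tr(\cH)$, and
every minimal transversal inside a gap is new.

\subsection{Covering polyhedra}

The \emph{covering polyhedron} of $\cH$ is
\[
  Q(\cH)=\Bigl\{x\in\mathbb R_{\geq0}^V:\ \sum_{u\in e}x_u\geq1
         \text{ for all }e\in\cH\Bigr\}.
\]
Its integral vertices are exactly the incidence vectors of the minimal
transversals \cite{Cor01}. We say that $\cH$ has \emph{fractionality at most
$k$} if, for every vertex $x$ of $Q(\cH)$, there is an integer $1\leq h\leq k$
such that $hx$ is integral. Fractionality at most one means that $\cH$ is
\emph{ideal}.

\subsection{Two standard tools}

We use the Sauer--Shelah lemma \cite{Sau72,She72}: a family of more than
$\sum_{i\leq d}\binom qi$ subsets of a $q$-element set shatters a set of size
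$d+1$. We combine it with the usual entropy estimate
\begin{equation}\label{eq:entropy}
  \sum_{i\leq q/10}\binom qi\leq2^{0.47q}.
\end{equation}
We also use the minimax theorem in the following form. Let $D$ be a nonempty
finite set and $\cA$ a nonempty finite family of sets. Either some probability
distribution on $\cA$ contains each element of $D$ with probability at least
$\varepsilon$, or some probability distribution $\mu$ on $D$ satisfies
$\mu(A\cap D)<\varepsilon$ for all $A\in\cA$.

\section{The exchange dimension}

Fix a set $X\subseteq V$. Suppose that a hyperedge $e$ meets $X$ in the single
vertex $v$, and that a transversal $S$ leaves $X$ in the single vertex $z$. Then
\begin{equation}\label{eq:two}
  \varnothing\neq e\cap S\subseteq\{v,z\}.
\end{equation}
If $e\cap S=\{z\}$, then $S$ shows that $v$ can be exchanged for $z$, since
$(X\setminus\{v\})\cup\{z\}$ contains $S$. If $e\cap S=\{v\}$, then $e$ shows
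that this exchange fails. The exchange dimension measures how rich the pattern
of these two outcomes can be.

\begin{definition}[Exchange dimension]\label{def:xdim}
A cross-intersecting pair $(\cH,\cS)$ \emph{realizes} a $0/1$ matrix $M$ if
there are a set $X\subseteq V$, a member $e_i\in\cH$ for every row $i$, and a
member $S_j\in\cS$ for every column $j$, such that $e_i\cap X$ is a singleton
$\{v_i\}$, $S_j\setminus X$ is a singleton $\{z_j\}$, and
\begin{equation}\label{eq:realize}
  e_i\cap S_j=
  \begin{cases}
    \{z_j\}&\text{if }M_{ij}=1,\\
    \{v_i\}&\text{if }M_{ij}=0.
  \end{cases}
\end{equation}
Let $U_d$ be the $2^d\times d$ matrix whose rows are all the vectors of
$\{0,1\}^d$. The \emph{exchange dimension} $\xdim(\cH,\cS)$ is the largest
$d\geq1$ such that $(\cH,\cS)$ realizes $U_d$ or its transpose
$U_d^{\mathsf T}$, and is $0$ if there is no such $d$. For a single hypergraph
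we put $\xdim(\cH)=\xdim(\cH,\Tr(\cH))$.
\end{definition}

In a realization,
\begin{equation}\label{eq:read}
  z_j\in e_i\iff M_{ij}=1,
  \qquad
  v_i\in S_j\iff M_{ij}=0.
\end{equation}
Hence different rows of $M$ have different vertices $v_i$, and different columns
have different vertices $z_j$. By \eqref{eq:two}, to verify \eqref{eq:realize}
it suffices to check that $v_i\notin S_j$ when $M_{ij}=1$ and that
$z_j\notin e_i$ when $M_{ij}=0$. A pair that realizes $M$ also realizes every
submatrix of $M$, with rows and columns in any order. Removing members from
$\cH$ or $\cS$ cannot increase the exchange dimension.

A hypergraph is \emph{regular} if, for any two vertices, one of them can be
substituted for the other in every transversal. The dualization of regular
hypergraphs is polynomial by \cite{PS85}.

\begin{lemma}[Comparison with other parameters]\label{lem:compare}
Let $\cH$ be a hypergraph.
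\begin{enumerate}[label=(\roman*)]
\item $\xdim(\Tr(\cH))=\xdim(\cH)$.
\item $\xdim(\cH)\leq\hdim(\cH)$ and $\xdim(\cH)<2^{\VC(\cH)+1}$.
\item If $\cH$ is regular, then $\xdim(\cH)\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Replacing $X$ by $V\setminus X$ turns a realization of $M$ by $(\cH,\cS)$
into a realization by $(\cS,\cH)$ of the transpose of $M$ with $0$ and $1$
interchanged. Interchanging $0$ and $1$ only permutes the rows of $U_d$.

(ii) Let $d=\xdim(\cH)\geq1$. If $U_d$ is realized, then $\cH$ shatters
$\{z_1,\dots,z_d\}$ by \eqref{eq:read}, so $d\leq\VC(\cH)\leq\hdim(\cH)$. If
$U_d^{\mathsf T}$ is realized, then each $e_i$ contains $2^{d-1}\geq d$ of the
vertices $z_j$. Moreover $U_d^{\mathsf T}$ contains $U_{\lfloor\log d\rfloor}$,
so $\lfloor\log d\rfloor\leq\VC(\cH)$.

(iii) Both $U_2$ and $U_2^{\mathsf T}$ contain the $2\times2$ identity matrix.
In a realization of the latter, $(X\setminus\{v_i\})\cup\{z_j\}$ is a
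transversal if and only if $i=j$. Thus neither of $z_1,z_2$ can always be
substituted for the other.
\end{proof}

\section{Polynomially many covered prefixes}\label{sec:prefixes}

In this section $(\cH,\cS)$ is an arbitrary cross-intersecting pair. No
assumption is made on its exchange dimension.

A \emph{prefix} is a string $x\in\{0,1\}^\ell$ with $0\leq\ell\leq n$. It
partitions $V$ into the set $P(x)$ of positions with value $1$, the set $O(x)$
of positions with value $0$, and the set $W(x)=\{\ell+1,\dots,n\}$. A set $X$
\emph{extends} $x$ if $P(x)\subseteq X\subseteq P(x)\cup W(x)$. The \emph{live}
members at $x$ are
\[
  \cH_x=\{e\in\cH:e\cap P(x)=\varnothing\},
  \qquad
  \cS_x=\{S\in\cS:S\cap O(x)=\varnothing\}.
\]

We now define, by induction on the length of $x$, a \emph{default value} for the
next position and two sets $D_1(x)\subseteq P(x)$ and $D_0(x)\subseteq O(x)$.
Both sets are empty for the empty prefix. If $x$ has length $\ell<n$, put
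$i=\ell+1$ and
\[
  w_1=\sum_{S\in\cS_x,\ i\in S}2^{|S\cap D_1(x)|},
  \qquad
  w_0=\sum_{e\in\cH_x,\ i\in e}2^{|e\cap D_0(x)|}.
\]
The default value is $1$ if $w_1\geq w_0$, and $0$ otherwise. If position $i$
receives its default value, the two sets do not change. If it receives the other
value $b$, then $i$ is added to $D_b$ and is called a \emph{deviation}. A prefix
is determined by its length and by the positions of its deviations.

\begin{lemma}[Live members contain few deviations]\label{lem:potential}
For every prefix $x$, every $S\in\cS_x$ and every $e\in\cH_x$,
\[
  |S\cap D_1(x)|\leq\log N
  \qquad\text{and}\qquad
  |e\cap D_0(x)|\leq\log N.
\]
\end{lemma}

\begin{proof}
Consider
\[
  \Phi(x)=\sum_{S\in\cS_x}2^{|S\cap D_1(x)|}+\sum_{e\in\cH_x}2^{|e\cap D_0(x)|}.
\]
For the empty prefix $\Phi\leq N$, so it suffices to show that $\Phi$ never
increases. Giving position $i$ the value $1$ removes the live members of $\cH$
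that contain $i$, which subtracts $w_0$. If $i$ is a deviation, the terms of the
live members of $\cS$ that contain $i$ are also doubled, which adds $w_1$; in
that case $w_1<w_0$. Likewise, the value $0$ subtracts $w_1$, and adds
$w_0\leq w_1$ if $i$ is a deviation.
\end{proof}

\begin{definition}[Covered prefix]\label{def:covered}
A prefix $x$ is \emph{covered} if both of the following hold.
\begin{enumerate}[label=(C\arabic*)]
\item Some probability distribution on $\cS_x\cup\{\varnothing\}$ contains each
element of $D_1(x)$ with probability at least $1/10$.
\item Some probability distribution on $\cH_x\cup\{\varnothing\}$ contains each
element of $D_0(x)$ with probability at least $1/10$.
\end{enumerate}
\end{definition}

Whether a prefix is covered can be decided in polynomial time by linear
programming. Taking expectations in Lemma~\ref{lem:potential} gives
$|D_1(x)|,|D_0(x)|\leq10\log N$ for a covered prefix. This alone bounds the
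number of covered prefixes only by $n^{O(\log N)}$. The next lemma removes the
logarithm from the exponent. The idea is that naming one hyperedge and one
transversal costs $O(\log N)$ bits and saves a constant fraction of the
information needed to specify a covered prefix.

\begin{lemma}[Counting covered prefixes]\label{lem:count}
For each $\ell$, there are at most $N^{230}$ covered prefixes of length $\ell$.
\end{lemma}

\begin{proof}
Let $\cX$ be the set of covered prefixes of length $\ell$, and let
$K=|\cX|\geq1$. We first attach a label to every $x\in\cX$.

Let $i_1<\dots<i_p$ be the deviations of $x$, so that $p\leq20\log N$. For
$0\leq j\leq p$, let $K_j$ be the number of members of $\cX$ whose first $j$
deviations are $i_1,\dots,i_j$. Then $K=K_0\geq K_1\geq\dots\geq K_p\geq1$. The
numbers $c_j=\log(K_{j-1}/K_j)$ are therefore nonnegative, and their sum is at
most $\log K$.

Draw $S$ and $e$ from the distributions of (C1) and (C2). Put $b_j=1$ if $i_j$
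belongs to $S\cap D_1(x)$ or to $e\cap D_0(x)$, and $b_j=0$ otherwise. Each
$b_j$ equals $1$ with probability at least $1/10$. Hence some outcome satisfies
\begin{equation}\label{eq:saving}
  \sum_{j:\,b_j=0}c_j\leq\frac9{10}\log K.
\end{equation}
Fix such an outcome and call $(S,e,b_1\cdots b_p)$ the \emph{label} of $x$. The
number of possible labels is at most $N^2\cdot2N^{20}\leq N^{23}$.

Now fix a label $(S,e,b_1\cdots b_p)$ and consider the following random
procedure, which chooses positions $i_1,\dots,i_p$ in this order. Suppose that
$i_1,\dots,i_{j-1}$ have been chosen.
\begin{itemize}
\item If $b_j=1$, form the string of length $\ell$ whose deviations are exactly
$i_1,\dots,i_{j-1}$. Let $i_j$ be the first position that belongs to $S$ and has
value $0$ in this string, or belongs to $e$ and has value $1$.
\item If $b_j=0$, pick uniformly a member of $\cX$ whose first $j-1$ deviations
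are $i_1,\dots,i_{j-1}$. Let $i_j$ be its $j$-th deviation.
\end{itemize}
The procedure fails if a step is impossible. Otherwise it outputs the string of
length $\ell$ whose deviations are $i_1,\dots,i_p$.

Let $x\in\cX$ carry this label, and suppose that its first $j-1$ deviations have
been chosen correctly. If $b_j=0$, the next choice is correct with probability
$K_j/K_{j-1}=2^{-c_j}$. If $b_j=1$, it is always correct. Indeed, the string
formed by the procedure agrees with $x$ before the $j$-th deviation of $x$, and
has the opposite value at that deviation. Since $S$ and $e$ are live at $x$ or
empty, $x$ has no $0$ in $S$ and no $1$ in $e$, so no earlier position is
selected. The $j$-th deviation itself is selected because $b_j=1$.

By \eqref{eq:saving}, the procedure outputs $x$ with probability at least
$K^{-9/10}$. So at most $K^{9/10}$ members of $\cX$ carry any given label. Thus
$K\leq N^{23}K^{9/10}$, that is, $K\leq N^{230}$.
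\end{proof}

\section{The new-transversal problem for bounded exchange dimension}
\label{sec:algorithm}

Suppose that $(\cH,\cS)$ has a gap. The \emph{canonical gap} is obtained by
fixing the positions $1,\dots,n$ in order. Each position receives its default
value if some gap extends the resulting prefix, and the other value otherwise.
We never compute this gap directly; it only guides the analysis. Its definition
has the following consequence. Let $x$ be a prefix of the canonical gap and $X$
any gap extending $x$. Then
\begin{equation}\label{eq:critical}
  X\mathbin{\triangle}\{i\}\text{ is not a gap, for every deviation $i$ of $x$},
\end{equation}
because $X\mathbin{\triangle}\{i\}$ agrees with $x$ before position $i$ and has
the default value at $i$.

For an integer $q$, the \emph{$q$-completions} of a prefix $x$ are the sets
\begin{equation}\label{eq:completions}
  P(x)\cup\Bigl(W(x)\setminus\bigcup_{e\in\cE}e\Bigr)
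  \qquad\text{and}\qquad
  P(x)\cup\Bigl(W(x)\cap\bigcup_{S\in\cT}S\Bigr),
\end{equation}
where $\cE\subseteq\cH$ and $\cT\subseteq\cS$ have at most $q$ members. There
are at most $2N^q$ of them.

\begin{lemma}[Completion or covering]\label{lem:cover}
Let $\xdim(\cH,\cS)\leq d$, let $q=10d+20$, and let $x$ be a prefix of the
canonical gap. If no $q$-completion of $x$ is a gap, then $x$ is covered.
\end{lemma}

\begin{proof}
Write $P,W,D_1,D_0$ for $P(x),W(x),D_1(x),D_0(x)$. Suppose first that (C1)
fails. Then $D_1\neq\varnothing$, and by the minimax theorem there is a
probability distribution $\mu$ on $D_1$ with
\begin{equation}\label{eq:mu}
  \mu(S\cap D_1)<\frac1{10}\qquad\text{for every }S\in\cS_x.
\end{equation}
We show that $(\cH,\cS)$ realizes $U_{d+1}^{\mathsf T}$, a contradiction.

\smallskip\noindent\emph{Hyperedges and transversals around one gap.}
Let $X$ be inclusion-maximal among the gaps that extend $x$. For $v\in D_1$, the
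set $X\setminus\{v\}$ contains no member of $\cS$, and it is not a gap by
\eqref{eq:critical}. So we can fix $e_v\in\cH$ with
\[
  e_v\cap X=\{v\}.
\]
For $z\in W\setminus X$, the set $X\cup\{z\}$ extends $x$ and meets every member
of $\cH$. It is not a gap, by maximality. So we can fix $S_z\in\cS$ with
\[
  S_z\setminus X=\{z\}.
\]
Since $S_z\subseteq P\cup W$, we have $S_z\in\cS_x$.

Let $B\subseteq D_1$ have at most $q$ elements. The completion
$P\cup(W\setminus\bigcup_{v\in B}e_v)$ contains $X$, because each $e_v$ meets
$X$ only in $v\in P$. It is not a gap, so it contains $X$ properly. Hence we can
fix a vertex
\begin{equation}\label{eq:helly}
  z(B)\in W\setminus X
  \quad\text{with}\quad
  z(B)\notin e_v\text{ for all }v\in B.
\end{equation}

\smallskip\noindent\emph{Sampling.}
Draw $v_1,\dots,v_q$ independently from $\mu$. For $A\subseteq\{1,\dots,q\}$,
put
\[
  z_A=z(\{v_i:i\in A\}),
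  \qquad
  R_A=\{i\in\{1,\dots,q\}\setminus A:\ v_i\in S_{z_A}\}.
\]
If $i\notin A$, then $v_i$ is independent of $z_A$, so $i\in R_A$ has
probability less than $1/10$ by \eqref{eq:mu}. The average of $|R_A|$ over all
$2^q$ sets $A$ therefore has expectation at most $q/20$. Fix $v_1,\dots,v_q$ for
which this average is at most $q/20$. Then at least $2^{q-1}$ sets $A$ satisfy
$|R_A|\leq q/10$.

\smallskip\noindent\emph{Shattering.}
By \eqref{eq:entropy} and the pigeonhole principle, there are a set $R$ and a
family $\cA$ of at least $2^{0.53q-1}$ sets $A$ with $R_A=R$. Since $q\geq20$
and $d\leq q/10$,
\[
  |\cA|\geq2^{0.53q-1}>2^{0.47q}\geq\sum_{i\leq d}\binom qi.
\]
So $\cA$ shatters a set $J$ of size $d+1$. Every element of $J$ lies in some
$A\in\cA$, and every $A\in\cA$ is disjoint from $R$. Thus $J\cap R=\varnothing$.

For each $\sigma\subseteq J$, choose $A\in\cA$ with $A\cap J=\sigma$. If
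$i\in\sigma$, then $z_A\notin e_{v_i}$ by \eqref{eq:helly}. If
$i\in J\setminus\sigma$, then $i\notin A\cup R_A$, so $v_i\notin S_{z_A}$. The
set $X$, the hyperedges $e_{v_i}$ for $i\in J$, and the chosen sets $S_{z_A}$
therefore realize a matrix with $d+1$ rows in which every possible column
occurs. This matrix is $U_{d+1}^{\mathsf T}$, so (C1) holds.

\smallskip\noindent\emph{The second condition.}
The argument above used only \eqref{eq:critical} and the fact that no completion
is a gap. Both are preserved when we exchange $\cH$ with $\cS$, exchange the
values $0$ and $1$, and complement all gaps and completions. This exchange turns
(C2) into (C1). Explicitly, one takes a \emph{minimal} gap $X$ extending $x$.
Every $w\in D_0$ then has a member $S_w\in\cS$ with $S_w\setminus X=\{w\}$, and
every $u\in W\cap X$ has a member $e_u\in\cH_x$ with $e_u\cap X=\{u\}$. The
completions of the second kind in \eqref{eq:completions} provide, for any $q$
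vertices $w\in D_0$, a vertex $u\in W\cap X$ outside all their sets $S_w$. If
(C2) failed, the same sampling would realize $U_{d+1}$.
\end{proof}

\begin{theorem}[Finding a gap]\label{thm:gap}
There is a deterministic algorithm that, given a cross-intersecting pair
$(\cH,\cS)$ and an integer $d\geq\xdim(\cH,\cS)$, returns a gap or reports that
none exists. It runs in time $N^{10d+O(1)}$ and polynomial space.
\end{theorem}

\begin{proof}
Put $q=10d+20$ and explore prefixes depth-first, starting from the empty one. At
a prefix $x$, do the following.
\begin{enumerate}
\item Test every $q$-completion of $x$. If one of them is a gap, return it and
stop.
\item If $x$ is covered and has length less than $n$, explore $x0$ and $x1$.
\end{enumerate}
If the exploration ends without success, report that there is no gap.

A returned set is a gap. Conversely, suppose that a gap exists and that nothing
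is returned. By Lemma~\ref{lem:cover}, each visited prefix of the canonical gap
is covered. By induction on the length, all prefixes of the canonical gap are
visited. At length $n$, every completion is the canonical gap itself, so it is
returned, a contradiction.

Each visited nonempty prefix is a child of a covered prefix. By
Lemma~\ref{lem:count}, at most $1+2nN^{230}$ prefixes are visited. Each of them
costs at most $2N^q$ gap tests and two linear programs of polynomial size. The
search has depth $n$, so the space is polynomial.
\end{proof}

\begin{remark}[Provenance]
The canonical gap, the completions \eqref{eq:completions}, and the use of a
weighted prediction rule come from the general duality algorithm of Elbassioni,
Gajjala, and Ray \cite{EGR26}. The potential of Lemma~\ref{lem:potential} is of
the classical type of \cite{ES73,LW94}. Deriving a fractional cover from a
Helly-type condition by duality is familiar from $(p,q)$-theorems
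\cite{AK92,Mat04}, and the sampling step is related to the proof of the
$\varepsilon$-net theorem \cite{HW87}. Lemma~\ref{lem:count} is in the spirit of
Shearer's inequality \cite{CGFS86}. What is new is the exchange dimension, the
pruning of the search by fractional covers, and the polynomial bound on the
number of prefixes that survive this pruning.
\end{remark}

\begin{corollary}[Incremental-polynomial enumeration]\label{cor:enum}
For hypergraphs of exchange dimension at most $d$, the new-transversal problem
can be solved in time $N^{10d+O(1)}$. For every fixed $d$, their minimal
transversals can be enumerated in incremental-polynomial time.
\end{corollary}

\begin{proof}
If $\cS\subseteq\Tr(\cH)$, then $\xdim(\cH,\cS)\leq\xdim(\cH)$. Apply
Theorem~\ref{thm:gap} and shrink the gap, if there is one, to a minimal
transversal. To enumerate, start with $\cS=\varnothing$ and repeat.
\end{proof}

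Theorem~\ref{thm:gap} does not require either list to be complete. It can
therefore be used in the joint generation scheme of \cite{BI95,GK99}.

\begin{corollary}[Hypergraphs given by an oracle]\label{cor:oracle}
Fix $d$. Let $\cH$ be a hypergraph with $\xdim(\cH)\leq d$, accessible only
through an oracle that decides whether a set is a transversal. Then the members
of $\cH$ and of $\Tr(\cH)$ can be enumerated together in incremental-polynomial
time.
\end{corollary}

\begin{proof}
Maintain lists $\cH'\subseteq\cH$ and $\cS\subseteq\Tr(\cH)$, and apply
Theorem~\ref{thm:gap} to $(\cH',\cS)$. Suppose that it returns a gap $X$. If $X$
is a transversal of $\cH$, shrink it to a minimal one, which is new. Otherwise
enlarge $X$ to a maximal non-transversal. Its complement is a hyperedge of $\cH$
disjoint from $X$, and so is not in $\cH'$. Each case uses at most $n+1$
queries. If there is no gap, both lists are complete: a missing minimal
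transversal would be a gap, and so would the complement of a missing hyperedge.
\end{proof}

The linear dependence of the exponent on $d$ cannot be avoided. Mary
\cite[Corollary~5.3]{Mar26b} proved the following under ETH. There are no
computable functions $A,F,G$ with $G(r)=o(r)$ for which a uniform algorithm
decides, given $\cH$ with $\hdim(\cH)\leq r$ and $\cS\subseteq\Tr(\cH)$, whether
$\cS=\Tr(\cH)$ in time $A(r)(n+1)^{F(r)}(|\cS|+1)^{G(r)}$.

\begin{corollary}[Optimality of the exponent under ETH]\label{cor:optimal}
Assume ETH. There are no computable nonnegative functions $A,G$ with $G(d)=o(d)$
for which a uniform algorithm solves the new-transversal problem on hypergraphs
of exchange dimension at most $d$ in time $A(d)N^{G(d)}$.
\end{corollary}

\begin{proof}
If $\hdim(\cH)\leq r$ with $r\geq1$, then $\xdim(\cH)\leq r$ by
Lemma~\ref{lem:compare}, and $N\leq4(n+1)^r(|\cS|+1)$. Such an algorithm would
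therefore contradict the result just quoted.
\end{proof}

\section{Ideal hypergraphs and bounded fractionality}

For $t\geq3$, let $M^{(t)}$ be the matrix with rows $i\in\{1,\dots,t\}$ and with
one column for each two-element set $A\subseteq\{1,\dots,t\}$, whose entry
$(i,A)$ is $0$ if $i\in A$ and $1$ otherwise. Its rows are pairwise different,
and so are its columns.

\begin{lemma}[A forbidden pattern]\label{lem:forbidden}
If $\cH$ has fractionality at most $k$, then $(\cH,\Tr(\cH))$ does not realize
$M^{(2k+3)}$.
\end{lemma}

\begin{proof}
Put $t=2k+3$ and suppose that $X$, $(e_i,v_i)$ and $(S_A,z_A)$ realize
$M^{(t)}$. The vertices $v_i\in X$ and $z_A\notin X$ are all distinct. By
\eqref{eq:read},
\begin{equation}\label{eq:pattern}
  v_i\in S_A\iff i\in A,
  \qquad
  z_A\in e_i\iff i\notin A.
\end{equation}
Let $Z$ be the set of the vertices $z_A$, and put
\[
  \alpha=\frac1{2k+2},\qquad\beta=\frac k{k+1},
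  \qquad\text{so that}\qquad
  2\alpha+\beta=1\quad\text{and}\quad t\alpha>1.
\]
Define a weight vector $y\in\mathbb R_{\geq0}^V$ as follows. It equals $\alpha$
on each $v_i$, $0$ on the rest of $X$, $\beta$ on $Z$, and $k$ outside
$X\cup Z$.

We claim that $y\cdot x\geq1$ for every vertex $x$ of $Q(\cH)$. Every positive
coordinate of $x$ is at least $1/k$, so we may assume that $x$ vanishes outside
$X\cup Z$. Let $\zeta=\sum_Ax_{z_A}$. If $\zeta>1$, then $\zeta\geq1+1/k$,
because $h\zeta$ is an integer for some $h\leq k$. In that case
$y\cdot x\geq\beta\zeta\geq1$. Suppose now that $\zeta\leq1$. Since
$e_i\cap X=\{v_i\}$, the constraint of $e_i$ and \eqref{eq:pattern} give
\[
  x_{v_i}\geq1-\sum_{A\not\ni i}x_{z_A}=1-\zeta+\sum_{A\ni i}x_{z_A}.
\]
Summing over $i$ yields $\sum_ix_{v_i}\geq t(1-\zeta)+2\zeta$, and hence
\[
  y\cdot x\geq t\alpha(1-\zeta)+(2\alpha+\beta)\zeta\geq1.
\]
This proves the claim.

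As $y\geq0$, the minimum of $y\cdot x$ over $Q(\cH)$ is attained at a vertex, so
it is at least $1$. By linear programming duality, there are numbers
$\lambda_e\geq0$, for $e\in\cH$, such that
\[
  \sum_{e}\lambda_e\geq1
  \qquad\text{and}\qquad
  L(u):=\sum_{e\ni u}\lambda_e\leq y_u\quad\text{for all }u\in V.
\]
Each $S_A$ is a transversal, and its $y$-weight is $2\alpha+\beta=1$ by
\eqref{eq:pattern}. Therefore
\[
  1\leq\sum_e\lambda_e
   \leq\sum_e\lambda_e\,|e\cap S_A|
   =\sum_{u\in S_A}L(u)
   \leq\sum_{u\in S_A}y_u=1,
\]
and equality holds throughout, for every $A$. It follows that
$\sum_e\lambda_e=1$, that $L(v_i)=\alpha$ for every $i$, and that every
hyperedge with $\lambda_e>0$ meets every $S_A$ exactly once. Any two of the
vertices $v_i$ lie in a common set $S_A$, so such a hyperedge contains at most
one of them. Thus
\[
  t\alpha=\sum_iL(v_i)\leq\sum_e\lambda_e=1,
\]
which contradicts $t\alpha>1$.
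\end{proof}

\begin{theorem}[Fractionality bounds the exchange dimension]
\label{thm:fractional}
If $\cH$ has fractionality at most $k$, then $\xdim(\cH)\leq2k^2+5k+2$. In
particular, every ideal hypergraph has exchange dimension at most $9$.
\end{theorem}

\begin{proof}
The matrix $M^{(2k+3)}$ has $\binom{2k+3}2=2k^2+5k+3$ columns and fewer rows,
with no repeated row or column. Up to the order of rows and columns, it is
therefore a submatrix of both $U_d$ and $U_d^{\mathsf T}$ whenever
$d\geq2k^2+5k+3$. Apply Lemma~\ref{lem:forbidden}.
\end{proof}

Combining Theorem~\ref{thm:fractional} with Lemma~\ref{lem:compare}(i) and
Corollaries~\ref{cor:enum} and~\ref{cor:oracle} gives our main application.

\begin{corollary}[Ideal hypergraphs and bounded fractionality]\label{cor:ideal}
Fix $k\geq1$, and suppose that $\cH$ or $\Tr(\cH)$ has fractionality at most
$k$.
\begin{enumerate}[label=(\roman*)]
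\item The new-transversal problem for $\cH$ can be solved in time $N^{O(k^2)}$,
and $\Tr(\cH)$ can be enumerated in incremental-polynomial time.
\item If $\cH$ is given by a transversal oracle, then $\cH$ and $\Tr(\cH)$ can
be enumerated together in incremental-polynomial time.
\end{enumerate}
In particular, if $A$ is a $0/1$ matrix and the polyhedron
$\{x\geq0:Ax\geq\mathbf 1\}$ is integral, then its vertices can be enumerated in
incremental-polynomial time.
\end{corollary}

\begin{remark}[Why the VC-dimension does not apply]
The edge sets of the $s$--$t$ paths of a complete graph form an ideal
hypergraph, whose minimal transversals are the $s$--$t$ cuts. Any matching that
avoids $s$ and $t$ is shattered both by the paths and by the cuts. So the
VC-dimensions of an ideal hypergraph and of its dual can be arbitrarily large at
the same time, whereas the exchange dimension never exceeds $9$.
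\end{remark}

\section{Discussion}

We have not optimized the constants, and the polynomial obtained for ideal
hypergraphs has a large degree. For bounded VC-dimension, the algorithm of
\cite{Mar26a} remains preferable: its exponent is linear in the VC-dimension,
while the bound of Lemma~\ref{lem:compare}(ii) is exponential. In
Corollary~\ref{cor:ideal} the fractionality is a promise. The algorithm does not
test it, and for $k\geq2$ it lists only the integral vertices of $Q(\cH)$.

\paragraph{Connection to the lower bounds.}
By \cite{Mar26b}, polynomial delay is impossible under the Strong Exponential
Time Hypothesis already in dimension four. By Lemma~\ref{lem:compare}(ii), the
same holds for exchange dimension at most four. So
Corollary~\ref{cor:enum} cannot be improved to polynomial delay, nor, by
Corollary~\ref{cor:optimal}, to a sublinear exponent. These lower bounds do not
apply to ideal hypergraphs, for which the existence of a polynomial-delay
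algorithm is open.

\paragraph{Towards a classification.}
Bounded exchange dimension is sufficient for tractability, but it is not
necessary. For example, the hypergraph with hyperedges
$\{v_A\}\cup\{z_j:j\in A\}$, for $A\subseteq\{1,\dots,d\}$, realizes $U_d$ with
$X=\{v_A:A\subseteq\{1,\dots,d\}\}$ and $S_j=\{z_j\}\cup\{v_A:j\notin A\}$. Yet
its minimal transversals are easy to list, one for each subset of
$\{z_1,\dots,z_d\}$. Two natural extensions remain unresolved. First, can bounded
fractionality be replaced by a bounded integrality gap? Second, is dualization
output-polynomial on every proper class of monotone functions that is closed
under renaming variables and fixing them to constants? Lemma~\ref{lem:count} holds for all
hypergraphs, so a positive answer to either question would follow from the
corresponding version of Lemma~\ref{lem:cover}.

\begin{thebibliography}{KBBEG08}

\bibitem[AK92]{AK92}
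N.~Alon and D.~J. Kleitman.
Piercing convex sets and the Hadwiger--Debrunner $(p,q)$-problem.
\emph{Advances in Mathematics}, 96:103--112, 1992.

\bibitem[Ber89]{Ber89}
C.~Berge.
\emph{Hypergraphs: Combinatorics of Finite Sets}.
North-Holland, 1989.

\bibitem[BI95]{BI95}
J.~C. Bioch and T.~Ibaraki.
Complexity of identification and dualization of positive Boolean functions.
\emph{Information and Computation}, 123:50--63, 1995.

\bibitem[BEGT11]{BEGT11}
E.~Boros, K.~Elbassioni, V.~Gurvich, and H.~R. Tiwary.
The negative cycles polyhedron and hardness of checking some polyhedral
properties.
\emph{Annals of Operations Research}, 188:63--76, 2011.

\bibitem[BL98]{BL98}
M.~R. Bussieck and M.~E. L\"ubbecke.
The vertex set of a $0/1$-polytope is strongly P-enumerable.
\emph{Computational Geometry}, 11:103--109, 1998.

\bibitem[CGFS86]{CGFS86}
F.~R.~K. Chung, R.~L. Graham, P.~Frankl, and J.~B. Shearer.
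Some intersection theorems for ordered sets and graphs.
\emph{Journal of Combinatorial Theory, Series A}, 43:23--37, 1986.

\bibitem[Cor01]{Cor01}
G.~Cornu\'ejols.
\emph{Combinatorial Optimization: Packing and Covering}.
SIAM, 2001.

\bibitem[EG95]{EG95}
T.~Eiter and G.~Gottlob.
Identifying the minimal transversals of a hypergraph and related problems.
\emph{SIAM Journal on Computing}, 24:1278--1304, 1995.

\bibitem[EMG08]{EMG08}
T.~Eiter, K.~Makino, and G.~Gottlob.
Computational aspects of monotone dualization: a brief survey.
\emph{Discrete Applied Mathematics}, 156:2035--2049, 2008.

\bibitem[EGR26]{EGR26}
K.~Elbassioni, R.~Gajjala, and S.~Ray.
Monotone Boolean duality testing in $N^{O(\sqrt{\log N/\log\log N})}$ time.
arXiv:2612.11633, 2026.

\bibitem[EM20]{EM20}
K.~Elbassioni and K.~Makino.
Enumerating vertices of covering polyhedra with totally unimodular constraint
matrices.
\emph{SIAM Journal on Discrete Mathematics}, 34:843--864, 2020.

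\bibitem[ES73]{ES73}
P.~Erd\H{o}s and J.~L. Selfridge.
On a combinatorial game.
\emph{Journal of Combinatorial Theory, Series A}, 14:298--301, 1973.

\bibitem[FK96]{FK96}
M.~L. Fredman and L.~Khachiyan.
On the complexity of dualization of monotone disjunctive normal forms.
\emph{Journal of Algorithms}, 21:618--628, 1996.

\bibitem[GK99]{GK99}
V.~Gurvich and L.~Khachiyan.
On generating the irredundant conjunctive and disjunctive normal forms of
monotone Boolean functions.
\emph{Discrete Applied Mathematics}, 96--97:363--373, 1999.

\bibitem[HW87]{HW87}
D.~Haussler and E.~Welzl.
$\varepsilon$-nets and simplex range queries.
\emph{Discrete \& Computational Geometry}, 2:127--151, 1987.

\bibitem[JYP88]{JYP88}
D.~S. Johnson, M.~Yannakakis, and C.~H. Papadimitriou.
On generating all maximal independent sets.
\emph{Information Processing Letters}, 27:119--123, 1988.

\bibitem[KBBEG08]{KBBEG08}
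L.~Khachiyan, E.~Boros, K.~Borys, K.~Elbassioni, and V.~Gurvich.
Generating all vertices of a polyhedron is hard.
\emph{Discrete \& Computational Geometry}, 39:174--190, 2008.

\bibitem[KBEG07]{KBEG07}
L.~Khachiyan, E.~Boros, K.~Elbassioni, and V.~Gurvich.
On the dualization of hypergraphs with bounded edge-intersections and other
related classes of hypergraphs.
\emph{Theoretical Computer Science}, 382:139--150, 2007.

\bibitem[KKW26]{KKW26}
Y.~Kobayashi, K.~Kurita, and K.~Wasa.
An ETH-based quasipolynomial lower bound for Dualization.
arXiv:2610.11473, 2026.

\bibitem[Leh79]{Leh79}
A.~Lehman.
On the width--length inequality.
\emph{Mathematical Programming}, 17:403--417, 1979.

\bibitem[LW94]{LW94}
N.~Littlestone and M.~K. Warmuth.
The weighted majority algorithm.
\emph{Information and Computation}, 108:212--261, 1994.

\bibitem[Mar26a]{Mar26a}
A.~Mary.
Enumeration of minimal transversals of hypergraphs of bounded VC-dimension.
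2026. Preprint version 2024.

\bibitem[Mar26b]{Mar26b}
A.~Mary.
Lower bounds for minimal-transversal enumeration of bounded-dimension
hypergraphs and the maximum minimal hitting set problem.
arXiv:2610.28012, 2026.

\bibitem[Mat04]{Mat04}
J.~Matou\v{s}ek.
Bounded VC-dimension implies a fractional Helly theorem.
\emph{Discrete \& Computational Geometry}, 31:251--255, 2004.

\bibitem[PS85]{PS85}
U.~N. Peled and B.~Simeone.
Polynomial-time algorithms for regular set-covering and threshold synthesis.
\emph{Discrete Applied Mathematics}, 12:57--69, 1985.

\bibitem[Sau72]{Sau72}
N.~Sauer.
On the density of families of sets.
\emph{Journal of Combinatorial Theory, Series A}, 13:145--147, 1972.

\bibitem[She72]{She72}
S.~Shelah.
A combinatorial problem; stability and order for models and theories in
infinitary languages.
\emph{Pacific Journal of Mathematics}, 41:247--261, 1972.

\end{thebibliography}
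\end{document}
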